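\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lit}{\mathit{Lit}}
\newcommand{\Spine}{\mathit{Spine}}

\begin{document}

\title{The spine of random satisfiability, exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The experiments of Cheeseman, Kanefsky and Taylor \cite{ckt} suggested that
hard instances of combinatorial problems gather near phase transitions.
Monasson et al.\ \cite{mzkst} proposed that what matters is the {\em order}
of the transition. Their test case was random $(2+p)$-SAT, in which a
fraction $p$ of the clauses have length three and the rest have length two.
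They predicted that near $p=0.41$ the transition turns from continuous to
discontinuous, and the cost of backtracking from polynomial to exponential.

The rigorous study of this proposal uses an order parameter introduced by
Bollob\'as, Borgs, Chayes, Kim and Wilson \cite{bbckw}. The {\em spine} of a
formula is the set of literals implied by some satisfiable subformula. Those
authors computed its size for random 2-SAT, where it can be described by paths
in a digraph. Istrate \cite{istrate} deduced from the work of Chv\'atal and
Szemer\'edi \cite{cs} that for $k\geq 3$ the spine of random $k$-SAT jumps at
the threshold. That argument gives an unspecified positive fraction of the
literals, and it does not show that the fraction has a limit.

In every case where \cite{istrate} establishes a jump, resolution complexity
is exponential. This includes $(2+p)$-SAT whenever the formula becomes
unsatisfiable before its 2-clauses do, by the results of Achlioptas, Beame and
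Molloy \cite{abm}. Istrate asked for a classification of problems by the order
of their transition. He expected $(2+p)$-SAT to be continuous for $p\leq 2/5$,
where its threshold is that of the 2-clauses \cite{akkk}, and he expected a
classification to require locating the tricritical point of \cite{mzkst}.
Istrate, Boettcher and Percus \cite{ibp} went on to argue that the spine is the
order parameter relevant to the complexity of the decision problem.

{\bf This paper answers two questions.
\begin{enumerate}
\item What is the size of the spine of random $k$-SAT for $k\geq 3$?
\item When is the spine discontinuous, and does a discontinuity force high
resolution complexity?
\end{enumerate}}

Our results are the following.

\begin{enumerate}
\item We determine the spine of random $k$-SAT, for every $k$ and at every
density $c$ above the threshold (Theorem~\ref{exact}). The fraction of literals
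that it contains converges to the largest root of
\[
\rho=1-\exp\left(-\tfrac{kc}{2}\,\rho^{k-1}\right).
\]
For 3-SAT it jumps from $0$ to about $0.9983$. The theorem also covers
$(2+p)$-SAT for every $p$. It follows from two bounds that hold for arbitrary
mixtures of clause lengths (Theorem~\ref{sandwich}).

\item We identify the union of all minimally unsatisfiable subformulas. Up to
$o(n)$ clauses, it is what remains after pure literals have been eliminated
(Theorem~\ref{exact}).

\item We give explicit criteria for the order of the transition
(Theorem~\ref{order}). They settle $(2+p)$-SAT completely: {\em the spine is
discontinuous if and only if $p>1/4$} (Theorem~\ref{quarter}).

\item Consequently, a discontinuous spine does not imply hardness. For
$1/4<p\leq 2/5$ the spine jumps, at $p=2/5$ to more than two thirds of all
literals, while the formulas have resolution refutations of linear size.
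\end{enumerate}

The equation for $\rho$ is the one that governs the pure literal rule
\cite{bfu,molloy}. It also gives the fraction of nontrivial messages in the
heuristic analysis of survey propagation \cite{mmz}. It is easy to see that it
bounds the spine from above. The lower bound cannot come from local structure
alone: for 3-SAT the equation has a positive root from density $1.64$ on, yet
the spine stays sublinear up to the threshold. We show that unsatisfiability,
with no further information, produces a satisfiable subformula whose backbone
reaches the {\em unstable} root of the equation. From there, local
implications carry the spine to the stable root.

The subformula is built by the greedy process of Krivelevich, Sudakov and
Vilenchik \cite{ksv}, a relative of the frozen development of Culberson and
Gent \cite{cg}. Our analysis compares shortened clauses with fresh clauses of
full length. Comparisons of this kind go back to Friedgut \cite{friedgut}. They
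are used to bound the number of frozen variables in the recent proofs of the
satisfiability conjecture by Carenini \cite{carenini} and OpenAI \cite{openai}
(see also \cite{gamarnik}).

\section{Preliminaries}

Let $\Lit$ be the set of the $2n$ literals on $n$ variables. Fix $k\geq 2$ and
a probability vector $a=(a_2,\ldots,a_k)$. A {\em random clause} has length $j$
with probability $a_j$, and consists of an ordered list of $j$ independent
uniform literals. Random clauses arrive according to a Poisson process of rate
$n$, and $\Phi(c)$ is the conjunction of those that have arrived by time $c$.
Random $k$-SAT is the case $a_k=1$. Random $(2+p)$-SAT is the case $a_2=1-p$,
$a_3=p$. The {\em threshold} is
\[
c_s=\inf\{c:\ \Phi(c)\mbox{ is unsatisfiable w.h.p.}\}.
\]
If $a_2>0$ then $c_s\leq 1/a_2$, since the 2-SAT threshold equals 1.

With probability bounded away from zero, no clause of $\Phi(c)$ repeats a
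variable. So whatever holds w.h.p.\ here also holds when such clauses are
forbidden. The limits in Theorem~\ref{exact} concern monotone quantities and
are continuous in $c>c_s$, so they also hold for formulas with exactly
$\lfloor cn\rfloor$ clauses.

\begin{definition}
The {\em backbone} $B(S)$ of a nonempty set $S\subseteq\{0,1\}^n$ is the set of
literals that are true throughout $S$. Its {\em density} is
$b(S)=|B(S)|/2n\leq 1/2$. The backbone of a satisfiable formula is the backbone
of its set of solutions. The {\em spine} of a formula $\Phi$ is the union of
the backbones of its satisfiable subformulas, and
$s(\Phi)=|\Spine(\Phi)|/2n$.
\end{definition}

We say that $B(S)$ {\em falsifies} a clause if it contains the negations of all
its literals. This happens exactly when no member of $S$ satisfies the clause.

The spine of a satisfiable formula is its backbone, and a backbone of linear
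size w.h.p.\ falsifies one of $\epsilon n$ further random clauses. Hence
$s(\Phi(c))\to 0$ in probability whenever $\Phi(c')$ is w.h.p.\ satisfiable for
some $c'>c$. Our subject is the other side of the threshold.

\begin{definition}\label{def:order}
The transition is {\em first-order} if there is $\eta>0$ such that, for every
$c>c_s$, w.h.p.\ $s(\Phi(c))\geq\eta$. It is {\em second-order} if for every
$\eta>0$ there is $c>c_s$ such that w.h.p.\ $s(\Phi(c))\leq\eta$.
\end{definition}

This is the definition of \cite{istrate} restricted to constant densities. We
let $n\to\infty$ first, and do not look inside the scaling window.

Our results are expressed through the increasing function
\[
f_c(x)=1-\exp\Big(-\frac c2\sum_{j=2}^k j\,a_j\,x^{j-1}\Big),
\qquad 0\leq x\leq 1.
\]
We write $f_c^R$ for its $R$-th iterate and $\rho(c)$ for its largest fixed
point. Thus $f_c^R(1)$ decreases to $\rho(c)$. The function $\rho$ is
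nondecreasing and, by compactness, right-continuous. Note that $f_c'(0)=ca_2$.

\begin{definition}
The {\em support tree} of depth $R$ of a literal $l$ has root $l$. A node $m$ of
depth less than $R$ has one {\em group} of children for each clause containing
$m$. The group consists of the negations of the other literals of that clause.

Given $B\subseteq\Lit$, mark the nodes of depth $R$ that lie in $B$. Then,
working upwards, mark each node that has a group whose members are all marked.
The root is {\em supported by $B$} if it gets marked.
\end{definition}

We use the standard branching process approximation. Fix $r$ and $R$, and
consider the support trees in $\Phi(c)$ of $r$ independent uniform literals.
W.h.p.\ all their nodes have distinct variables. The trees converge in
distribution to $r$ independent Galton--Watson trees, in which a node has, for
each $j$, a Poisson$(cja_j/2)$ number of groups of size $j-1$. If the nodes of
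depth $R$ of such a tree are marked independently with probability $x$, then
its root is marked with probability $f_c^R(x)$.

\section{The spine above the threshold}

Since $f_c(x)-x$ is analytic and not identically zero, the set
$J_c=\{x\in(0,1): f_c(x)>x\}$ is a finite union of open intervals. When it is
nonempty, let $\rho_-(c)$ be the right endpoint of its leftmost component. This
is a positive fixed point of $f_c$.

\begin{theorem}\label{sandwich}
Let $a$ be any distribution of clause lengths, and let $c>c_s$. Then $J_c$ is
nonempty and, for every $\epsilon>0$, w.h.p.
\[
\rho_-(c)-\epsilon\ \leq\ s(\Phi(c))\ \leq\ \rho(c)+\epsilon .
\]
\end{theorem}

The proof occupies the rest of this section.

\subsection{The upper bound}

A literal is {\em pure} in a formula if it occurs there and its negation does
not. A minimally unsatisfiable formula has no pure literal.

\begin{lemma}\label{upper}
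Let $C$ be a clause, and let $M\subseteq\Phi\cup\{C\}$ be a formula that
contains $C$ and has no pure literal. Consider the support trees in $\Phi$ of
the negations of the literals of $C$. If their nodes have distinct variables,
then every root is supported by $\Lit$.
\end{lemma}

\begin{proof}
We show, from depth $R$ upwards, that every node occurring in $M$ is marked.
At depth $R$ all nodes are marked. Let $m$ be a node of smaller depth that
occurs in a clause $D$ of $M$. No node is a literal of $C$, so $D\in\Phi$, and
$D$ gives a group of children of $m$. These children are negations of literals
of $M$. They therefore occur in $M$ and are marked, and so $m$ is marked.
Finally, the roots occur in $M$ because $C\in M$.
\end{proof}

\subsection{A satisfiable subformula with a large backbone}

\begin{proposition}\label{seed}
For every $c>c_s$ there are $c'<c$ and $\beta\in J_c$ such that w.h.p.\
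$\Phi(c')$ has a satisfiable subformula with backbone density at least $\beta$.
\end{proposition}

We construct the subformula greedily. Start from a subcube $S_0=Q$ of
$\{0,1\}^n$. When a clause arrives, {\em reject} it if no member of the current
set satisfies it. Otherwise {\em keep} it, and remove from the current set the
assignments that violate it. Let $S_t=S_t^Q$ be the set at time $t$, and let
$b_t=b(S_t)$. The sets $S_t$ are nonempty and decreasing, so $b_t$ is
nondecreasing. Rejections occur at rate
\begin{equation}\label{rate}
n\sum_j a_jb_t^j\ \leq\ n\,b_t^2 .
\end{equation}
When $Q$ is the whole cube, $S_t$ is the solution set of a subformula of
$\Phi(t)$. Other subcubes are needed only in the analysis. We write $\E^Q$ for
expectations in the process started from $Q$.

The main step is to show that only boundedly many clauses are rejected, in
expectation, while the backbone is below the first positive fixed point.

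\begin{lemma}\label{key}
Let $c>0$, $0<\beta\leq1$ and $\theta<1$ satisfy $f_c(x)\leq\theta x$ for all
$x\in[0,\beta]$. Then, for the process started from the whole cube,
\[
n\int_0^c\E\big[b_t^2\,\one\{b_t\leq\beta\}\big]\,dt\ \leq\
\frac{K}{(1-\theta)^2},
\]
where $K$ depends only on $c$ and $k$.
\end{lemma}

\begin{proof}
We first observe that a literal which ends up in the backbone might as well
have been fixed from the start. If a clause contains $l$, its
{\em $l$-remainder} is the clause obtained by deleting every occurrence of $l$.

\begin{claim}\label{pin}
Suppose that $Q$ does not fix the variable of $l$, and that $l\in B(S_t^Q)$ for
some $t\leq c$. Then $S_t^{Q\wedge l}=S_t^Q$, and no member of this set
satisfies all the $l$-remainders of $\Phi(c)$.
\end{claim}

\begin{proof}
We check by induction on the arrivals that the two processes keep the same
clauses up to time $t$. As long as they have done so, the second set is the part
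of the first on which $l$ is true, and in particular it contains $S_t^Q$. A
clause rejected by the first process is then rejected by the second. A clause
kept by the first is satisfied throughout the nonempty set $S_t^Q$, so it is
kept by the second. Since $l$ is true throughout $S_t^Q$, the two sets agree at
time $t$.

Suppose that $\sigma\in S_t^Q$ satisfies all the $l$-remainders. Change $\sigma$
by making $l$ false. The result lies in $Q$ and satisfies every kept clause.
This contradicts $l\in B(S_t^Q)$.
\end{proof}

The process started from $Q\wedge l$ is unaffected by the clauses that contain
$l$. So it is {\em independent} of the $l$-remainders. To describe their law,
define a {\em batch} to consist of a Poisson$(cja_j/2)$ number of uniformly
random clauses of length $j-1$, independently for each $j$. The remainders of
the clauses that contain $l$ exactly once have the same law as those clauses of
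a batch that do not contain $l$. Hence the $l$-remainders of $\Phi(c)$ are within
total variation distance $O(1/n)$ of a batch.

For a fixed nonempty set $S$, the probability that $B(S)$ falsifies some clause
of a batch is exactly $f_c(b(S))$. Let $\kappa(S)$ be the probability that
$B(S)$ falsifies none of them, and yet no member of $S$ satisfies them all. Then
\begin{equation}\label{kill}
\Pr[\mbox{no member of $S$ satisfies the batch}]=f_c(b(S))+\kappa(S).
\end{equation}

The second term is small on average, because the process keeps testing its own
set against shortened clauses.

\begin{claim}\label{collective}
For every $Q$ we have $n\int_0^\infty\E^Q[b_t\,\kappa(S_t)]\,dt\leq K_0$, where
$K_0$ depends only on $c$ and $k$.
\end{claim}

\begin{proof}
The {\em tail} of a clause is obtained by deleting its first literal. Define
$\kappa_d(S)$ like $\kappa(S)$, with the tails of $d$ independent random clauses
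in place of the batch. A tail has length $j-1$ with probability $a_j$, and
$cja_j/2\leq(ck/2)a_j$. Therefore
\begin{equation}\label{mix}
\kappa(S)\leq\sum_{d\geq1}\frac{(ck/2)^d}{d!}\,\kappa_d(S).
\end{equation}

Call an arriving clause {\em special} if the negation of its first literal lies
in the current backbone. Special clauses arrive at rate $nb_t$. Almost surely
there are infinitely many, since $b_t>0$ once a clause made of a single repeated
literal has arrived. Let $S^{(i)}$ be the set just before the $i$-th special
clause arrives, let $b^{(i)}=b(S^{(i)})$, and let $T_i$ be the tail of that
clause. Then
\begin{equation}\label{clock}
n\int_0^\infty\E^Q[b_t\,\kappa_d(S_t)]\,dt=\sum_{i\geq1}\E^Q\,\kappa_d(S^{(i)}).
\end{equation}
Whether a clause is special does not depend on its tail. So $T_i$ is distributed
as the tail of a random clause, independently of everything that precedes it.

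Consequently $\E^Q\kappa_d(S^{(i)})$ is the probability that
$T_i,\ldots,T_{i+d-1}$ have no common solution in $S^{(i)}$, although
$B(S^{(i)})$ falsifies none of them. On this event one of the corresponding $d$
special clauses is rejected, because the tail of a kept special clause holds
throughout all later sets. So for some $r<d$ the tail $T_{i+r}$ is falsified by
$B(S^{(i+r)})$ but not by $B(S^{(i)})$. It then contains a literal whose
negation lies in $B(S^{(i+r)})\setminus B(S^{(i)})$, a set of which $T_{i+r}$ is
independent. This gives
\[
\E^Q\kappa_d(S^{(i)})\leq k\sum_{r=0}^{d-1}\E^Q\big[b^{(i+r)}-b^{(i)}\big].
\]
The sum over $i$ telescopes, so that $\sum_i(b^{(i+r)}-b^{(i)})\leq r/2$. Hence
(\ref{clock}) is at most $kd^2$, and the claim follows from (\ref{mix}).
\end{proof}

Now let $A_i$ be the maximum of
\[
n\int_0^c\E^Q\big[b_t^2\,\one\{b_t\leq\beta\}\big]\,dt
\]
over the subcubes $Q$ that fix at most $i$ variables. For such a $Q$, write
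\[
b_t^2=\frac1{2n}\sum_{l\in\Lit}\one\{l\in B(S_t)\}\,b_t .
\]
Literals whose variables are fixed by $Q$ contribute at most $i/2n$ to the
right-hand side. For any other literal $l$ and any $t\leq c$, Claim~\ref{pin},
the independence noted after it, and (\ref{kill}) give
\begin{align*}
\E^Q\big[\one\{l\in B(S_t)\}\,b_t\,\one\{b_t\leq\beta\}\big]
&\leq\E^{Q\wedge l}\big[(f_c(b_t)+\kappa(S_t))\,b_t\,\one\{b_t\leq\beta\}\big]
+O(1/n)\\
&\leq\theta\,\E^{Q\wedge l}\big[b_t^2\,\one\{b_t\leq\beta\}\big]
+\E^{Q\wedge l}\big[b_t\,\kappa(S_t)\big]+O(1/n).
\end{align*}
Average over $l$, multiply by $n$ and integrate over $[0,c]$. By
Claim~\ref{collective},
\[
A_i\leq\theta A_{i+1}+K(i+1)\qquad\mbox{for all }i\geq0,
\]
with $K=K(c,k)$. Since $A_i\leq cn$ for all $i$, we may iterate indefinitely.
We obtain $A_0\leq K\sum_{i\geq0}(i+1)\theta^i=K/(1-\theta)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seed}]
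We run the process from the whole cube up to a time $c'<c$ chosen below, and
take the kept clauses as our subformula. Let $N$ be the number of rejected
clauses.

\medskip\noindent{\bf Case 1: $ca_2\leq1$.}
Choose $c_s<c_0<c'<c$. Deleting each clause of $\Phi(c')$ independently with
probability $1-c_0/c'$ yields a copy of $\Phi(c_0)$. This copy is satisfiable if
every rejected clause has been deleted. So for each fixed $L$,
\[
(1-c_0/c')^L\,\Pr[N\leq L]\leq\Pr[\Phi(c_0)\mbox{ is satisfiable}]=o(1).
\]

Let $u=\inf\{x>0:f_{c'}(x)\geq x\}$, with $u=1$ if there is no such $x$. We
have $u>0$ because $f_{c'}'(0)=c'a_2<1$. For every $\beta\in(0,u)$ the ratio
$f_{c'}(x)/x$ is bounded by some $\theta<1$ on $(0,\beta]$. By Lemma~\ref{key}
and (\ref{rate}), the expected number of clauses rejected up to time $c'$ while
$b_t\leq\beta$ is $O(1)$. If $b_{c'}\leq\beta$, then all $N$ rejections are of
this kind. Markov's inequality gives
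\[
\Pr[b_{c'}\leq\beta]\leq\Pr[N\leq L]+O(1/L).
\]
As $L$ is arbitrary, w.h.p.\ $b_{c'}>\beta$.

Backbone densities never exceed $1/2$, so $u\leq1/2$ and $f_{c'}(u)=u$. Hence
$f_c(u)>u$, and every $\beta$ slightly smaller than $u$ belongs to $J_c$.

\medskip\noindent{\bf Case 2: $ca_2>1$.}
Now $J_c$ contains every small $\beta>0$. Choose $c'<c$ and a small
$\epsilon>0$ with $c'a_2>1+2\epsilon$. W.h.p.\ $\Phi(c')$ contains a uniformly
random set of $m=\lceil(1+2\epsilon)n\rceil$ distinct 2-clauses, each on two
distinct variables. By \cite[Theorem 1.1]{bbckw}, a random set of at least
$(1+\epsilon)n$ such clauses is satisfiable with probability at most
$e^{-\gamma n}$, where $\gamma=\gamma(\epsilon)>0$.

Choose $\delta\in(0,\epsilon)$ so small that
$\binom{m}{\lfloor\delta n\rfloor}e^{-\gamma n}\to0$. By the union bound,
w.h.p.\ no deletion of $\lfloor\delta n\rfloor$ clauses makes $\Phi(c')$
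satisfiable, and so $N>\delta n$. By (\ref{rate}), the number of clauses
rejected while $b_t\leq\beta$ is dominated by a Poisson variable of mean
$c'\beta^2n$. If $c'\beta^2<\delta$, it follows that w.h.p.\ $b_{c'}>\beta$.
\end{proof}

\subsection{From one backbone to the whole spine}

A backbone contains at most half of the literals. The spine can be much larger,
because each literal may use its own subformula.

\begin{lemma}\label{lower}
Let $c'<c$ and $\beta$ be as in Proposition~\ref{seed}. Fix $r$ and $R$, and let
$l_1,\ldots,l_r$ be independent uniform literals. There is a random set
$I\subseteq\{1,\ldots,r\}$ with the following properties.
\begin{enumerate}
\item A single satisfiable subformula of $\Phi(c)$ implies every $l_i$ with
$i\in I$.
\item As $n\to\infty$ the events $i\in I$ become independent, each with
probability $f_c^R(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
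We set $I=\emptyset$ if any of the high probability events below fails. Expose
the $r$ support trees. W.h.p.\ their nodes have distinct variables. Let $U$ be
the set of variables of the nodes of depth less than $R$. Its size is bounded in
probability. Put $n'=n-|U|$.

The exposure has examined only clauses that contain a variable of $U$. So,
conditionally on it, the clauses of length $j$ that avoid $U$ are uniform on the
other $n'$ variables, and their number is Poisson with mean $cna_j(n'/n)^j$. For
large $n$ this mean is at least $c'n'a_j$. These clauses therefore contain a copy
of $\Phi(c')$ on $n'$ variables. W.h.p.\ the copy has a satisfiable subformula
$\Xi$ that implies a set $B$ of $\lfloor2\beta n'\rfloor$ literals. Choose the
pair $(\Xi,B)$ uniformly among all such pairs.

By symmetry, $B$ is a uniformly random consistent set of literals of this size
on the variables outside $U$. So in the limit the nodes of depth $R$ lie in $B$
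independently, each with probability $\beta$. Let $I$ index the roots supported
by $B$. This gives the second property.

For each marked node of depth less than $R$, add to $\Xi$ the clause of one of
its fully marked groups. The new formula is satisfiable: take a solution of
$\Xi$ and make all these nodes true, which is possible because their variables
are distinct and do not occur in $\Xi$. By induction from depth $R$ upwards, the
new formula implies every marked node.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{sandwich}]
Take $\beta\in J_c$ from Proposition~\ref{seed}. The iterates $f_c^R(\beta)$
increase to the right endpoint of the component of $J_c$ that contains $\beta$.
So we can fix $R$ with
\[
f_c^R(\beta)\geq\rho_-(c)-\epsilon/2,\qquad f_c^R(1)\leq\rho(c)+\epsilon/2 .
\]
Sample $r$ independent uniform literals, and let $X$ be the number of them that
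lie in the spine. By Lemma~\ref{lower}, $X$ is bounded below by a variable that
converges in law to $\mathrm{Bin}(r,f_c^R(\beta))$.

If a satisfiable $\Xi\subseteq\Phi(c)$ implies $l$, then
$\Xi\cup\{\overline l\}$ has a minimally unsatisfiable subformula, and this
subformula contains the unit clause $\overline l$. Lemma~\ref{upper} applies with
$C=\overline l$. So w.h.p.\ $X$ is at most the number of sampled literals that
are supported by $\Lit$, which converges in law to $\mathrm{Bin}(r,f_c^R(1))$.

Given the formula, $X$ has law $\mathrm{Bin}(r,s(\Phi(c)))$. By Chebyshev's
inequality, the probability that either bound of the theorem fails is at most
$O(1/(r\epsilon^2))+o(1)$. Since $r$ is arbitrary, the theorem follows.
\end{proof}

\section{The spine of $k$-SAT is given by the pure literal rule}

The {\em pure literal core} of a formula is its largest subformula with no pure
literal. It is found in linear time by repeatedly deleting clauses that contain
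a pure literal. Every minimally unsatisfiable subformula lies inside it.

\begin{theorem}\label{exact}
Suppose that $a$ is supported on one length or on two consecutive lengths, as in
$k$-SAT and $(2+p)$-SAT. Let $c>c_s$ and $\rho=\rho(c)$.
\begin{enumerate}
\item $s(\Phi(c))\to\rho$ in probability.
\item For every fixed $j$, consider the clauses $C$ of length $j$ for which some
satisfiable $\Xi\subseteq\Phi(c)$ makes $\Xi\wedge C$ unsatisfiable. Their
fraction among all clauses of length $j$ converges to $\rho^j$ in
probability.\footnote{This is the constraint-based spine of \cite{ibp}.}
\item W.h.p.\ all but $o(n)$ clauses of the pure literal core of $\Phi(c)$ belong
to minimally unsatisfiable subformulas.
\end{enumerate}
\end{theorem}

\begin{proof}
Let the lengths be $h$ and $h+1$. For $0<x<1$, the sign of $x-f_c(x)$ is the
sign of
\[
\frac{-\ln(1-x)}{x^{h-1}}-\frac c2\big(h\,a_h+(h+1)\,a_{h+1}\,x\big).
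\]
The first term equals $\sum_{i\geq1}x^{i-h+1}/i$, so this function is strictly
convex on $(0,1)$. It tends to infinity as $x\to1$, and by
Theorem~\ref{sandwich} it is negative somewhere. Hence it is negative on a single
interval and positive beyond the right endpoint of that interval. It follows that
$\rho_-(c)=\rho(c)$, and that $\rho$ is continuous for $c>c_s$.

\begin{enumerate}
\item This is now Theorem~\ref{sandwich}.

\item The formula $\Xi\wedge C$ is unsatisfiable exactly when $\Xi$ implies the
negations of all literals of $C$. Sample $r$ clauses of length $j$, and apply
Lemmas~\ref{lower} and~\ref{upper} to the $rj$ negated literals. W.h.p.\ the
number of sampled clauses with the stated property lies between two variables
that converge in law to $\mathrm{Bin}(r,f_c^R(\beta)^j)$ and
$\mathrm{Bin}(r,f_c^R(1)^j)$. Both parameters tend to $\rho^j$ as $R\to\infty$,
and we conclude as in Theorem~\ref{sandwich}.

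\item Let $Y$ count the clauses of $\Phi(c)$ that lie in a minimally
unsatisfiable subformula, and let $Z\geq Y$ count the clauses of the core. Let
$C$ be an extra random clause. By the Mecke formula for Poisson processes,
$\E Y/cn$ is the probability that $C$ lies in a minimally unsatisfiable
subformula of $\Phi(c)\cup\{C\}$. This is the property in part 2, so
\[
\E Y/cn\to\sum_ja_j\rho^j .
\]
Likewise $\E Z/cn$ is the probability that $C$ lies in the core of
$\Phi(c)\cup\{C\}$. Lemma~\ref{upper}, with $M$ equal to that core, bounds it by
$\sum_ja_jf_c^R(1)^j+o(1)$ for every $R$. Hence $\E(Z-Y)=o(n)$, and Markov's
inequality completes the proof.\qedhere
\end{enumerate}
\end{proof}

For $k$-SAT, formulas of every density below $c_s$ are w.h.p.\ satisfiable
\cite{carenini,openai}. So the order parameter is now known at every density
other than $c_s$: it is $0$ below and $\rho(c)$ above. The jump equals
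$\rho(c_s)$. With the value $c_s=4.2667\ldots$ that Achlioptas and Vorobyev
\cite{av} obtain for 3-SAT, the jump is about $0.9983$. Just above the threshold,
about $99.5\%$ of all clauses then belong to minimally unsatisfiable subformulas.

Deciding whether a given clause belongs to such a subformula is
$\Sigma_2^p$-complete in the worst case \cite{liberatore}. On these random
formulas the pure literal rule gives the right answer for all but $o(n)$ clauses.
Part 3 also determines, up to $o(n)$ clauses, the {\em lean kernel}: the set of
clauses that can be used in some resolution refutation. Indeed, the lean kernel
lies between the union of the minimally unsatisfiable subformulas and the core
\cite{klm}.

\section{The order of the transition and resolution complexity}

We return to arbitrary clause lengths, with the convention that $a_j=0$ for
$j>k$.

\begin{theorem}\label{order}
Let $a$ be any distribution of clause lengths.
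\begin{enumerate}
\item If $c_sa_2<1$, the transition is first-order.
\item Suppose that $a_2>0$, and let $j\geq3$ be the least index with
$\binom j2a_j\neq a_2$. If $\binom j2a_j>a_2$, the transition is first-order,
wherever the threshold lies.
\item If $a_2>0$ and $f_{1/a_2}(x)<x$ for all $x\in(0,1]$, the transition is
second-order.
\end{enumerate}
\end{theorem}

\begin{proof}
The spine grows when clauses are added. So in the first two parts it suffices to
bound $\rho_-(c)$ from below for $c$ slightly larger than $c_s$.
\begin{enumerate}
\item Choose $c_1>c_s$ with $c_1a_2<1$. There is $\eta>0$ such that
$f_{c_1}(x)<x$ on $(0,\eta]$. For $c_s<c\leq c_1$ the nonempty set $J_c$ avoids
$(0,\eta]$, so $\rho_-(c)\geq\eta$.

\item By part 1 we may assume that $c_s=1/a_2$. Then $f_{c_s}(x)>x$ exactly when
\[
\sum_{i\geq2}\left(\frac{\binom i2a_i}{a_2}-1\right)\frac{x^{i-1}}{i-1}>0 .
\]
The first nonzero coefficient is positive, so this holds on some interval
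$(0,\eta]$. That interval lies in $J_c$ for all $c>c_s$, and so
$\rho_-(c)\geq\eta$.

\item Here $\rho(1/a_2)=0$, so $\rho(c)\to0$ as $c$ decreases to $1/a_2$. Since
$c_s\leq1/a_2$, the upper bound of Theorem~\ref{sandwich} applies.\qedhere
\end{enumerate}
\end{proof}

Istrate \cite{istrate} conjectured that the transition is first-order whenever
its location is not determined by implicates of size at most two. Part 1
confirms this when the constraints are clauses of arbitrary lengths with random
signs. Part 2 shows that the converse fails, and it does so in the very model
that motivated the question.

\begin{theorem}\label{quarter}
The transition of random $(2+p)$-SAT is second-order for $p\leq1/4$ and
first-order for $p>1/4$. For $p\leq2/5$ and $c=(1+\epsilon)/(1-p)$, the limiting
spine density $\rho(c)$ behaves as follows as $\epsilon\downarrow0$.
\begin{enumerate}
\item If $p<1/4$, then $\rho(c)\sim\dfrac{2(1-p)}{1-4p}\,\epsilon$.
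\item If $p=1/4$, then $\rho(c)\sim\sqrt{3\epsilon}$.
\item If $1/4<p\leq2/5$, then $\rho(c)$ tends to the positive root of
\[
-\ln(1-x)=x+\frac{3p}{2(1-p)}\,x^2 .
\]
Nevertheless, at every density above the threshold the formula w.h.p.\ has a
tree-like resolution refutation of size $O(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p>1/4$ then $3a_3>a_2$, and part 2 of Theorem~\ref{order} applies (part 1
when $p=1$). For $p<1$ put $\lambda=3p/(2(1-p))$. If $p\leq1/4$ then
$\lambda\leq1/2$, so $x+\lambda x^2<-\ln(1-x)$ on $(0,1)$, and part 3 applies.

For $p\leq2/5$, Achlioptas, Kirousis, Kranakis and Krizanc \cite{akkk} proved
that $c_s=1/(1-p)$. By Theorem~\ref{exact}, the limiting spine density is the
positive solution of
\[
1+\frac\rho2+\frac{\rho^2}3+\cdots=(1+\epsilon)(1+\lambda\rho).
\]
For $\lambda\leq1/2$ this solution tends to zero with $\epsilon$. Comparing
leading terms gives $(1/2-\lambda)\rho\sim\epsilon$ if $\lambda<1/2$, and
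$\rho^2/3\sim\epsilon$ if $\lambda=1/2$. For $\lambda>1/2$ the solution tends to
the positive solution for $\epsilon=0$, by right-continuity.

Finally, for $c>1/(1-p)$ the 2-clauses alone are w.h.p.\ unsatisfiable. Their
implication digraph then has paths from some literal to its negation and back,
each of length at most $2n$. Resolving along the two paths yields two
contradictory unit clauses.
\end{proof}

At $p=2/5$ the root in part 3 is about $0.684$.

\section{Discussion}

We have computed the spine of random $k$-SAT and $(2+p)$-SAT above the
threshold. Its value comes from a local recursion. Unsatisfiability enters only
by supplying a backbone large enough to start that recursion.

This explains why the spine can jump in an easy problem. Exponential lower bounds
for resolution need {\em every} unsatisfiable subformula to be large. The spine
is sensitive to the {\em union} of the minimally unsatisfiable subformulas. For
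$1/4<p\leq2/5$, the small backbone supplied by the 2-clauses can be extended in
many mutually inconsistent ways, and the spine counts them all. The implication
proved in \cite{istrate}, from a continuous spine to subexponential resolution
complexity, is unaffected. So is the prediction of \cite{mzkst}, which concerns
the backbone of the optimal assignments.

Our results fall short of a classification of all generalized satisfiability
problems. The independence used in Lemma~\ref{key} relies on the fact that one
true literal satisfies a clause, and it fails for constraints such as parity or
not-all-equal. For mixtures of widely separated lengths the two bounds of
Theorem~\ref{sandwich} can differ, and the three cases of Theorem~\ref{order} are
not exhaustive. We also do not know how the spine grows inside the scaling
window.

In short: {\bf above the threshold, the spine of random $k$-SAT and of
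$(2+p)$-SAT is as large as the pure literal rule allows. In $(2+p)$-SAT it
becomes discontinuous as $p$ passes $1/4$, well inside the range where
refutations have linear size. A first-order transition of the spine therefore
does not imply high resolution complexity.}

\end{document}
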